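\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\two}{{\rm II}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ve}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\title{Weak Continuity of the Cartan Structural System\\
on Semi-Riemannian Manifolds via Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
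We give a short, self-contained proof of the theorem of Chen and Li that the
Cartan structural system $\dd\W=\W\wedge\W$ on a semi-Riemannian manifold with
lower regularity is weakly continuous in $L^p_\loc$ for every $p>2$, in every
dimension and signature. We first treat the mollification scale $t$ as an
additional coordinate and apply Stokes' theorem once. This shows that
mollifying a solution changes $\W\wedge\W$, as a distribution, by
$O(t^{p-2})$ for $2<p\le3$ (Lemma~\ref{lem:key}). We then read off the weak
continuity of the Cartan and Gauss--Codazzi--Ricci systems
(Theorems~\ref{thm:main}--\ref{thm:gcr}). No theorem of compensated
compactness is used. In addition, we prove the accompanying realization
theorem for $p>\dim M$ by summing a geometric series
(Theorem~\ref{thm:real}).
\end{abstract}

\section{Introduction}

This paper concerns weak limits of solutions of the Cartan structural system
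\begin{equation}\label{cartan}
\dd\W=\W\wedge\W
\end{equation}
for a matrix $\W$ of $1$-forms on an $n$-dimensional semi-Riemannian manifold
$(M,g)$. This system is the matrix form of the Gauss--Codazzi--Ricci (GCR)
system, the compatibility condition for an isometric immersion of $(M,g)$ into
a semi-Euclidean space. The main theorem of Chen--Li
\cite[Theorem~4.1]{CL} states that weak $L^p_\loc$ limits of solutions are
solutions whenever $p>2$, whatever the dimension, signature, and topology of
$M$. Our purpose is to give a simpler proof of it.

In the Riemannian case, the weak continuity of the GCR system was obtained by
Chen--Slemrod--Wang \cite{CSW} from the div-curl lemma of Murat \cite{Murat}
and Tartar \cite{Tartar}; see Chen--Li \cite{CL0} for a global treatment. The
semi-Riemannian proof in \cite{CL} has two stages. First, the compact Sobolev
embedding and an interpolation between Sobolev spaces of negative order show
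that the forms $\dd\W_\ve$ are pre-compact in $H^{-1}_\loc$. Second, a
quadratic theorem on vector bundles, proved by Fourier analysis, is applied to
$\W_\ve\wedge\W_\ve$. As noted in \cite{CL}, the second stage can be replaced
by the wedge product theorem of Robbin--Rogers--Temple \cite{RRT}, which rests
on the Hodge decomposition and elliptic estimates. Chen--Giron \cite{CG} and
Bai--Li--Su \cite{BLS} develop this point of view. One may also quote the
div-curl lemma of Conti--Dolzmann--M\"uller \cite{CDM}, which needs compactness
only in $W^{-1,1}$. Each of these routes, the shortest that we know, leaves the
passage to the limit to a theorem of compensated compactness.

We replace both stages by one elementary estimate. Let $\W^t$ be the
mollification of $\W$ at scale $t$. The forms $\W^t$ are the slices of a smooth
$1$-form $\tW$ in the variables $(x,t)$, obtained by averaging pullbacks of
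$\W$. If $m$ is the root mean square of $\W$ on the ball $B_t(x)$, then
\[
|\tW|\le Cm,\qquad |\dd\tW|\le C\min\{m/t,\;m^2\}.
\]
The bound $m/t$ holds for every form, and the bound $m^2$ is the equation.
Hence $|\tW||\dd\tW|\le Ct^{p-3}m^p$ for $2<p\le3$, and $t^{p-3}$ is integrable
at $t=0$. By Stokes' theorem, $\W^t\wedge\W^t$ tends to $\W\wedge\W$ as a
distribution, uniformly over bounded sets of solutions. This is all that is
needed, since mollification at a fixed scale turns weak convergence into
pointwise convergence. The proof uses no Fourier transform, Hodge
decomposition, elliptic estimate, compact embedding, or Sobolev space of
negative order, and it never refers to the metric.

The device of extending by averages to one more dimension and integrating by
parts is taken from the work of Brezis--Nguyen \cite{BN} on Jacobian
determinants; see also Lenzmann--Schikorra \cite{LS},
Guerra--Rai\c{t}\u{a}--Schrecker \cite[Theorem~D]{GRS}, and
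Haj{\l}asz--Mirra--Schikorra \cite[\S3]{HMS}. Those estimates concern products
of exact forms, or fields with an exact linear differential constraint.
Smoothing a form by averaging its pullbacks goes back to de Rham. What we add is
the observation that these devices apply to the non-closed form $\W$ itself,
with no potential, because the two bounds on $\dd\tW$ can be combined
pointwise.

Chen and Li also construct isometric immersions from weak solutions when $p>n$
\cite[Theorem~5.1]{CL}, extending the Riemannian results of Tenenblat
\cite{Ten}, Mardare \cite{Mar}, and Szopos \cite{Szo}. They use the Frobenius
theorem for smooth data and quote Mardare's theorem on Pfaff systems for rough
data. We treat both cases by a single linear iteration, based on the averaged
Poincar\'e operator of Iwaniec--Lutoborski \cite{IL}. Solving an integrability
problem by iterating a homotopy formula is a known method ({\it cf.} Webster
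\cite{Web}). The quadratic theorem \cite[Theorem~3.2]{CL} is neither used nor
reproved here; see Remark~\ref{rem:quad} concerning its hypotheses.

In \S\ref{sec:prelim}, we fix the notation. In \S\ref{sec:est}, we prove the
mollification estimate, and in \S\ref{sec:weak}, we deduce the weak continuity
theorems. The complete proof of the main theorem consists of
Lemma~\ref{lem:key} and the short argument following Theorem~\ref{thm:main}; it
needs only the definitions in \S\ref{sec:cartan}. Finally, in
\S\ref{sec:real}, we prove the realization theorem, independently of
\S\ref{sec:est}--\S\ref{sec:weak}.

\section{The Cartan Structural System and the GCR System}\label{sec:prelim}

Throughout, $M$ is a smooth manifold of dimension $n$. Absolute values and
Lebesgue and Sobolev norms are Euclidean ones, taken in coordinate charts. As in
\cite{CL}, metrics and their inverses are locally bounded, so that $\dd V_g$ is
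locally comparable to the Lebesgue measure. The local function spaces therefore
do not depend on the metric.

\subsection{Cartan Structural System}\label{sec:cartan}

Let $\W$ be an $N\times N$ matrix of $1$-forms with coefficients in $L^2_\loc$.
Wedge products of matrices of forms are taken with matrix multiplication. For a
chart $U\subset\R^n$ and a scalar $(n-2)$-form $\varphi$ of class
$C^\infty_c(U)$, set
\[
I_\varphi(\W):=\int_U\W\wedge\W\wedge\varphi .
\]
We call $\W$ a \emph{weak solution} if \eqref{cartan} holds in the sense of
distributions, that is, if
\begin{equation}\label{weakform}
\int_U\W\wedge\dd\varphi=I_\varphi(\W)\qquad\text{for all such $U$ and $\varphi$.}
\end{equation}
For $n=1$ there are no nonzero $2$-forms, and every statement about them below
is void.

\subsection{Gauss--Codazzi--Ricci System}\label{sec:gcr}

The material of this subsection is classical; we check it at the regularity
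that we need. Let $p\ge2$. If $P\in W^{1,p}_\loc\cap L^\infty_\loc$ is a matrix
function, and $\omega\in L^p_\loc$ is a matrix of $1$-forms with
$\dd\omega\in L^1_\loc$, then
\begin{equation}\label{leibniz}
\dd(P\omega)=\dd P\wedge\omega+P\,\dd\omega,\qquad
\dd(\omega P)=(\dd\omega)P-\omega\wedge\dd P .
\end{equation}
Indeed, the mollifications of $P$ converge boundedly a.e., and their
differentials converge in $L^2_\loc$.

Let $g$ be a semi-Riemannian metric of index $\nu$ whose Levi-Civita connection
$\na$ is in $L^p_\loc$. Let $E$ be a vector bundle of rank $k$, with a metric
$h$ of index $\tau$ and a compatible connection $\na^E\in L^p_\loc$. Let
$\two\in L^p_\loc$ be a symmetric $E$-valued $2$-tensor, and define the shape
operator by $g(S_\xi X,Y)=h(\two(X,Y),\xi)$. Write $\p$ for the column of
coordinate vector fields and $e$ for a column forming a smooth local frame of
$E$, and identify $g$ and $h$ with their matrices. Define matrices of $1$-forms
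by
\[
\na\p=\Gamma\p,\qquad \two(\cdot,\p)=\beta e,\qquad
S_e(\cdot)=\sigma\p,\qquad \na^Ee=\Lambda e .
\]
Then $\sigma=h\beta^\top g^{-1}$, and the compatibility conditions read
\begin{equation}\label{compat}
\dd g=\Gamma g+g\Gamma^\top,\qquad \dd h=\Lambda h+h\Lambda^\top .
\end{equation}
In particular, $g,h\in W^{1,p}_\loc$. In these frames, the equations of Gauss,
Codazzi, and Ricci are, respectively,
\begin{equation}\label{gcr}
\dd\Gamma-\Gamma\wedge\Gamma=-\beta\wedge\sigma,\qquad
\dd\beta=\Gamma\wedge\beta+\beta\wedge\Lambda,\qquad
\dd\Lambda-\Lambda\wedge\Lambda=-\sigma\wedge\beta .
\end{equation}
With $N=n+k$, define the \emph{connection $1$-form} $\W$, the Gram matrix $H$,
and the row $\theta$ by
\begin{equation}\label{defW}
\W=\begin{bmatrix}\Gamma&\beta\\-\sigma&\Lambda\end{bmatrix},\qquad
H=\begin{bmatrix}g&0\\0&h\end{bmatrix},\qquad
\theta=(\dd x^1,\dots,\dd x^n,0,\dots,0).
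\end{equation}

\begin{proposition}\label{prop:equiv}
System \eqref{gcr} holds in the sense of distributions if and only if $\W$ is a
weak solution of \eqref{cartan}. In any case,
\begin{equation}\label{first}
\dd H=\W H+H\W^\top,\qquad \theta\wedge\W=0 .
\end{equation}
\end{proposition}

\begin{proof}
Three blocks of \eqref{cartan} are the equations in \eqref{gcr}. The fourth is
$\dd\sigma=\sigma\wedge\Gamma+\Lambda\wedge\sigma$, and it follows from the
Codazzi equation. Indeed, by \eqref{leibniz}--\eqref{compat},
\begin{align*}
\dd\sigma={}&(\Lambda h+h\Lambda^\top)\wedge\beta^\top g^{-1}
-h(\beta^\top\wedge\Gamma^\top+\Lambda^\top\wedge\beta^\top)g^{-1}
+h\beta^\top\wedge(g^{-1}\Gamma+\Gamma^\top g^{-1})\\
={}&\Lambda\wedge\sigma+\sigma\wedge\Gamma .
\end{align*}
The first identity in \eqref{first} combines \eqref{compat} with
$\sigma g=h\beta^\top$. The second expresses the symmetry of the Christoffel
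symbols and of $\two$.
\end{proof}

The choice of frame is immaterial. A change of frame $P$ with
$P,P^{-1}\in W^{1,p}_\loc\cap L^\infty_\loc$ replaces $\W$ by
$(\dd P+P\W)P^{-1}$, which preserves \eqref{cartan} by \eqref{leibniz}. In the
orthonormal frames used in \cite{CL}, $\W$ takes values in
$\mathfrak{o}(\nu+\tau,N-\nu-\tau)$.

\section{A Mollification Estimate for the Quadratic Term}\label{sec:est}

Let $U\subset\R^n$ be open and bounded. Fix $\rho\in C^\infty_c(B_1(0))$ with
$\rho\ge0$ and $\int\rho=1$, and mollify forms coefficient by coefficient:
\[
\W^t(x):=\int\W(x+ty)\rho(y)\,\dd y\qquad\text{for $0<t<{\rm dist}(x,\p U)$.}
\]
In this section, $C$ depends only on $n$, $N$, and $\rho$.

\begin{lemma}\label{lem:key}
Let $2<p\le3$, and let $\W\in L^p(U)$ be a weak solution of \eqref{cartan}. Let
$\varphi$ be a test form with support $K\subset U$. Then, for
$0<T<{\rm dist}(K,\p U)$,
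\begin{equation}\label{key}
\big|I_\varphi(\W^T)-I_\varphi(\W)\big|
\le C\Big(\frac{T^{p-2}}{p-2}\,\|\varphi\|_{L^\infty}\int_U|\W|^p\,\dd x
+T\,\|\dd\varphi\|_{L^\infty}\int_U|\W|^2\,\dd x\Big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} There are three steps.

\step{1} We extend forms to the open set
$\Omega=\{(x,t):x\in U,\ 0<t<{\rm dist}(x,\p U)\}$. For $|y|<1$, define
$\pi_y:\Omega\to U$ by $\pi_y(x,t)=x+ty$. For a form $\omega\in L^1(U)$, set
\[
\widetilde\omega:=\int(\pi_y^*\omega)\,\rho(y)\,\dd y .
\]
That is, evaluate the coefficients at $x+ty$, replace $\dd x^i$ by
$\dd x^i+y^i\dd t$, and average in $y$. The restriction of $\widetilde\omega$
to a slice $\{t={\rm const}\}$ is $\omega^t$.

Each coefficient of $\widetilde\omega$ is a finite sum of terms
$t^{-n}\int a(z)\kappa(\frac{z-x}{t})\,\dd z$, where $a$ is a coefficient of
$\omega$, and $\kappa(y)$ is $\pm\rho(y)$ or $\pm y^i\rho(y)$. Differentiating
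the kernel, we see that $\widetilde\omega$ is smooth and
\begin{equation}\label{avg}
|\widetilde\omega(x,t)|+t\,|\na_{x,t}\widetilde\omega(x,t)|
\le\frac{C}{|B_t(x)|}\int_{B_t(x)}|\omega|\,\dd z .
\end{equation}
Moreover,
\begin{equation}\label{commute}
\dd\widetilde\omega=\widetilde{\dd\omega}\qquad\text{if $\dd\omega\in L^1(U)$.}
\end{equation}
For smooth $\omega$, this holds because $\dd$ commutes with pullbacks. In
general, mollify $\omega$ and use \eqref{avg} to pass to the limit on both
sides.

\step{2} Let $m(x,t):=\big(|B_t(x)|^{-1}\int_{B_t(x)}|\W|^2\,\dd z\big)^{1/2}$.
Estimate \eqref{avg} for $\omega=\W$ gives $|\tW|\le Cm$ and
$|\dd\tW|\le Cm/t$. By \eqref{commute} and the equation, $\dd\tW$ is the
extension of $\W\wedge\W$, so \eqref{avg} also gives $|\dd\tW|\le Cm^2$. The
exponents $p-2$ and $3-p$ are non-negative and add up to $1$. Hence
\begin{equation}\label{pointwise}
|\tW|\,|\dd\tW|\le Cm\,(m^2)^{p-2}(m/t)^{3-p}=C\,t^{p-3}m^p .
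\end{equation}

\step{3} The $n$-form $\tW\wedge\tW\wedge\varphi$ is smooth and vanishes for
$x\notin K$. For $0<s<T$, Stokes' theorem on $\R^n\times[s,T]$, the product
rule, and \eqref{pointwise} yield
\begin{align*}
\big|I_\varphi(\W^T)-I_\varphi(\W^s)\big|
&=\Big|\int_{\R^n\times[s,T]}\dd\big(\tW\wedge\tW\wedge\varphi\big)\Big|\\
&\le C\int_s^T\!\!\int_K\big(t^{p-3}m^p|\varphi|+m^2|\dd\varphi|\big)\,\dd x\,\dd t .
\end{align*}
By Jensen's inequality and Fubini's theorem,
$\int_Km(x,t)^q\,\dd x\le\int_U|\W|^q\,\dd x$ for $q=2$ and $q=p$. Integrate in
$t$ and let $s\to0$. Since $\W^s\to\W$ in $L^2(K)$, we obtain \eqref{key}.
\qed

\section{Global Weak Continuity of the Cartan Structural System}\label{sec:weak}

We can now prove the main theorem, \cite[Theorem~4.1]{CL}. When $p=\infty$,
weak convergence means weak-$*$ convergence.

\begin{theorem}\label{thm:main}
Let $p>2$. Let $(M,g)$ be a semi-Riemannian manifold of dimension $n$ and index
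$\nu$, with $g\in L^\infty_\loc$ and Levi-Civita connection in $L^p_\loc$, and
let $\mathfrak{g}=\mathfrak{o}(\nu+\tau,N-\nu-\tau)$. Let $\{\W_\ve\}$ be a
family of weak solutions of \eqref{cartan}, bounded in
$L^p_\loc(M;T^*M\otimes\mathfrak{g})$. Then a subsequence converges weakly in
$L^p_\loc$, and the limit $\W$ of any such subsequence is a
$\mathfrak{g}$-valued weak solution of \eqref{cartan}.

The same is true on every smooth manifold, with or without a metric, and for
every linear subspace $\mathfrak{g}\subset\mathfrak{gl}(N;\R)$.
\end{theorem}

\noindent{\bf Proof.} Weak compactness and a diagonal argument over a compact
exhaustion of $M$ give a subsequence $\W_\ve\weak\W$. Weak limits preserve
pointwise linear constraints, so $\W$ is $\mathfrak{g}$-valued.

By a partition of unity, it suffices to check \eqref{weakform} on a relatively
compact coordinate ball $U$. There we may replace $p$ by $\min\{p,3\}$. The
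left-hand side of \eqref{weakform} is linear in $\W$, so we only need to show
that $I_\varphi(\W_\ve)\to I_\varphi(\W)$.

Fix a small $t\in(0,1)$. By weak convergence, $\W_\ve^t\to\W^t$ pointwise and
boundedly on the support of $\varphi$. Hence
$I_\varphi(\W_\ve^t)\to I_\varphi(\W^t)$. By Lemma~\ref{lem:key},
$|I_\varphi(\W_\ve)-I_\varphi(\W_\ve^t)|\le C_0t^{p-2}$, with $C_0$ independent
of $\ve$ and $t$. Therefore,
\[
\limsup_{\ve\to0}\big|I_\varphi(\W_\ve)-I_\varphi(\W)\big|
\le C_0t^{p-2}+\big|I_\varphi(\W^t)-I_\varphi(\W)\big| .
\]
The right-hand side tends to $0$ with $t$, since $p>2$ and $\W^t\to\W$ in
$L^2_\loc(U)$. \qed

\medskip
The GCR version, \cite[Theorem~4.2]{CL}, follows at once.

\begin{theorem}\label{thm:gcr}
Let $p>2$, and let $(M,g)$ and $(E,h)$ be as in {\rm\S\ref{sec:gcr}}. Let
$\{(\two_\ve,\na^E_\ve)\}$ be a family of symmetric tensors and compatible
connections that is bounded in $L^p_\loc$ and satisfies \eqref{gcr} in the
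sense of distributions. Then a subsequence converges weakly in $L^p_\loc$ to a
symmetric tensor and a compatible connection $(\two,\na^E)$ that satisfy
\eqref{gcr}.
\end{theorem}

\begin{proof}
Choose a subsequence that converges weakly on each of countably many
trivializing charts covering $M$. Symmetry, compatibility, and the
transformation laws on overlaps are affine conditions with fixed coefficients,
so they pass to the limit $(\two,\na^E)$. Since $\Gamma$ is fixed and
$\sigma_\ve=h\beta_\ve^\top g^{-1}$ with $h,g^{-1}\in L^\infty_\loc$, the forms
$\W_\ve$ in \eqref{defW} converge weakly to the connection $1$-form of
$(\two,\na^E)$. Now apply Proposition~\ref{prop:equiv} and
Theorem~\ref{thm:main} in each chart.
\end{proof}

\begin{remark}\label{rem:quad}
The quadratic theorem \cite[Theorem~3.2]{CL} asserts that
$\int Q(u_\ve)\psi\,\dd V_g\to\int Q(u)\psi\,\dd V_g$ for $\psi\in C^\infty_c$,
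provided that $u_\ve\weak u$ in $L^2_\loc$, the sequence $\mathcal{T}u_\ve$ is
pre-compact in $H^{-m}_\loc$ for a differential operator $\mathcal{T}$ of order
$m$, and the quadratic form $Q$ vanishes on the kernels of the symbol of
$\mathcal{T}$. It is stated for non-degenerate $L^\infty_\loc$ metrics. In that
generality it needs a further hypothesis, because $Q(u_\ve)$ may concentrate
where the volume density jumps.

To see this, take $M=\R^2$ and $g=(1+\mathbf{1}_{\{x_1>0\}})\,{\rm Id}$. Let
$\mathcal{T}$ be the row-wise curl on $2\times2$ matrices, let $Q=\det$, and
let $u_\ve(x)=\ve^{-1}(\na v)(x/\ve)$ with $v\in C^\infty_c(\R^2;\R^2)$. Then
$u_\ve\weak0$ in $L^2$, $\mathcal{T}u_\ve=0$, and $Q$ vanishes on the matrices
of rank at most one. However,
\[
\int Q(u_\ve)\psi\,\dd V_g\longrightarrow\psi(0)\int_{\{x_1>0\}}\det\na v\,\dd x
=-\psi(0)\int_\R(v^1\p_2v^2)(0,x_2)\,\dd x_2 .
\]
This is nonzero if $\psi(0)\ne0$ and $v^1=\p_2v^2$ does not vanish identically
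on $\{x_1=0\}$. Theorems~\ref{thm:main}--\ref{thm:gcr} are unaffected.
\end{remark}

\section{Realization Theorem: From the Cartan Structural System to Isometric
Immersions}\label{sec:real}

\subsection{Statement of the Realization Theorem}

Let $\R^N_{\nu+\tau}$ be $\R^N$ with a constant metric $\eta$ of index
$\nu+\tau$. A \emph{realization} of the data of \S\ref{sec:gcr} is a pair
$(f,\Phi)$, where $f\in W^{2,p}_\loc(M;\R^N)$ and
$\Phi:TM\oplus E\to\R^N_{\nu+\tau}$ is a fiberwise linear isometry of class
$W^{1,p}_\loc$, such that $\Phi|_{TM}=\dd f$ and the Gauss--Weingarten formulas
hold:
\[
\p_X(\Phi Y)=\Phi\big(\na_XY+\two(X,Y)\big),\qquad
\p_X(\Phi\xi)=\Phi\big(-S_\xi X+\na^E_X\xi\big).
\]
In other words, $f$ is an isometric immersion, and $\Phi$ identifies $(E,h)$,
$\two$, $S$, and $\na^E$ with the normal bundle, second fundamental form, shape
operator, and normal connection of $f$. Let $A$ be the matrix whose rows are the
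images under $\Phi$ of the frame $(\p,e)$. Then these conditions read
\begin{equation}\label{real}
\dd A=\W A,\qquad A\eta A^\top=H,\qquad \dd f=\theta A .
\end{equation}
The following is \cite[Theorem~5.1]{CL}.

\begin{theorem}\label{thm:real}
Let $M$ be connected and simply connected, and let $p>n$. Let
$g,h\in W^{1,p}_\loc$ and $\two,\na^E\in L^p_\loc$ be data as in
{\rm\S\ref{sec:gcr}} that satisfy \eqref{gcr} in the sense of distributions.
Then a realization exists, and it is unique up to a rigid motion of
$\R^N_{\nu+\tau}$. If the data are smooth, so is the realization.
\end{theorem}

\subsection{Proof of the Realization Theorem}

We use the Poincar\'e operator of the unit ball $D\subset\R^n$, averaged over
the base point as in \cite{IL}. For a $j$-form $\omega$ with $j=1,2$, set
\[
\K\omega(x):=\frac1{|D|}\int_D\int_0^1s^{j-1}\,
\iota_{x-y}\,\omega\big(y+s(x-y)\big)\,\dd s\,\dd y .
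\]
Substitute $r=1-s$ and $z=x+r(y-x)$. Since $|x-z|/r=|x-y|\le2$, we find
\[
|\K\omega(x)|\le C\int_D|\omega(z)|\,|x-z|\int_{|x-z|/2}^\infty r^{-n-1}\,\dd r\,\dd z
\le C\int_D\frac{|\omega(z)|}{|x-z|^{n-1}}\,\dd z .
\]
For $p>n$, the kernel $|x|^{1-n}$ lies in $L^{p'}_\loc$, where $1/p+1/p'=1$.
By Young's inequality, $\K$ is bounded on $L^1(D)$, and
\begin{equation}\label{Kbounds}
\|\K\omega\|_{L^\infty}\le C\|\omega\|_{L^p}\quad(j=1),\qquad
\|\K\omega\|_{L^p}\le C\|\omega\|_{L^{p/2}}\quad(j=2).
\end{equation}
Averaging the homotopy formula of the Poincar\'e lemma gives
\begin{equation}\label{homotopy}
\omega=\dd\K\omega+\K\dd\omega
\end{equation}
for $1$-forms that are smooth on $\overline D$. By dilation and mollification,
\eqref{homotopy} holds whenever $\omega,\dd\omega\in L^1(D)$.

The next lemma is the local form of Mardare's theorem \cite{Mar}.

\begin{lemma}\label{lem:pfaff}
Let $p>n$, and let $\W\in L^p_\loc$ be a weak solution of \eqref{cartan}. On a
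small ball about any given point, the system $\dd A=\W A$ has a solution
$A\in W^{1,p}$ with $A$ and $A^{-1}$ bounded.
\end{lemma}

\begin{proof}
By \eqref{Kbounds} and H\"older's inequality, there is $c=c(n,N,p)$ such that,
for matrices of $1$-forms $\W,R\in L^p(D)$,
\[
\|\K R\|_{L^\infty}\le c\|R\|_{L^p},\qquad
\|\W\,\K R+\K(\W\wedge R)\|_{L^p}\le c\|\W\|_{L^p}\|R\|_{L^p}.
\]
Here matrices are measured in the operator norm. Pulling back by
$x\mapsto x_0+rx$ preserves \eqref{cartan} and gives a form on $D$ of norm
$r^{1-n/p}\|\W\|_{L^p(B_r(x_0))}$. We may thus work on $D$ and assume that
$c\|\W\|_{L^p}\le\frac14$. Define
\[
A_0={\rm Id},\qquad R_j=\W A_j-\dd A_j,\qquad A_{j+1}=A_j+\K R_j .
\]
Suppose that $A_j\in W^{1,p}\cap L^\infty$. Then $R_j\in L^p$, and
\eqref{leibniz} and \eqref{cartan} give $\dd R_j=\W\wedge R_j\in L^{p/2}$. By
\eqref{Kbounds}--\eqref{homotopy}, $A_{j+1}\in W^{1,p}\cap L^\infty$, and
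\[
R_{j+1}=\W\,\K R_j+(R_j-\dd\K R_j)=\W\,\K R_j+\K(\W\wedge R_j).
\]
Since $R_0=\W$, we obtain $\|R_j\|_{L^p}\le4^{-j}\|\W\|_{L^p}$. Hence $A_j$
converges in $L^\infty$ to some $A$ with $\|A-{\rm Id}\|_{L^\infty}\le\frac13$,
and $\dd A_j=\W A_j-R_j\to\W A$ in $L^p$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:real}.} We argue in three steps. Recall
that $W^{1,p}_\loc$ is an algebra of continuous functions for $p>n$.

\step{1} We first solve \eqref{real} on a small coordinate ball, rescaled to
$D$. By Proposition~\ref{prop:equiv} and Lemma~\ref{lem:pfaff}, there is an
invertible $A$ with $\dd A=\W A$. By \eqref{first},
\[
\dd\big(A^{-1}HA^{-\top}\big)=A^{-1}\big(\dd H-\W H-H\W^\top\big)A^{-\top}=0 .
\]
Thus $A^{-1}HA^{-\top}$ is a constant non-degenerate symmetric matrix of index
$\nu+\tau$. It equals $P\eta P^\top$ for a constant invertible $P$, and after
replacing $A$ by $AP$ we have $A\eta A^\top=H$. By \eqref{first} again,
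$\dd(\theta A)=-\theta\wedge\W A=0$. So $f=\K(\theta A)$ satisfies
$\dd f=\theta A$ by \eqref{homotopy}, and $f\in W^{2,p}$.

\step{2} Let $(f,\Phi)$ and $(f',\Phi')$ be realizations over a connected open
set. In each chart, $\dd(A^{-1}A')=-A^{-1}\W A'+A^{-1}\W A'=0$. Hence
$\Phi'=L\Phi$ for a constant linear isometry $L$, and then $\dd(f'-Lf)=0$. The
two realizations therefore differ by exactly one rigid motion.

\step{3} By Steps 1--2, the germs of realizations form a covering space of $M$:
over each small ball, its sheets are the images of one realization under the
rigid motions. Since $M$ is simply connected, this covering has a section,
which is a global realization. Uniqueness is Step~2. Finally, if $\W$ is
smooth, the equation $\dd A=\W A$ shows inductively that $A\in C^l$ for every
$l$, so that $\Phi$ and $f$ are smooth. \qed

\end{document}
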